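\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\dd}{\mathrm{d}}

\title{On the integrable cases of the Hamiltonian 1 : 2 : 2 resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We find all integrable cases of the normal form of the 1 : 2 : 2 resonance truncated at order four. If the cubic part is not zero, they fill exactly two linear subspaces of the 14-dimensional space of quartic coefficients. One has dimension six and comes from an evident symmetry. The other has dimension five and carries an explicit quartic integral. In all remaining cases there is no additional integral, not even a quotient of formal power series. We also determine exactly which of these normal forms force the full Hamiltonian to be non-integrable, whatever its higher order terms, and we extend this obstruction to the resonance $1:2:\cdots:2$.
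\end{abstract}

{\bf Keywords:} Hamiltonian 1 : 2 : 2 resonance, normal forms, Liouville integrability, formal first integrals

\section{Introduction}

Consider a real-analytic Hamiltonian near an elliptic equilibrium,
$$
H=H_2+H_3+H_4+\ldots,\qquad H_2=\sum\omega_j(q_j^2+p_j^2),
$$
with $H_k$ homogeneous of degree $k$. A formal canonical transformation brings $H$ to the Birkhoff--Gustavson normal form $H_2+\bar H_3+\bar H_4+\ldots$, all of whose terms Poisson commute with $H_2$, see \cite{SVM}. Every truncation $\bar H$ of this series therefore has the integrals $\bar H$ and $H_2$. In three degrees of freedom its integrability depends on the existence of one more. Surveys of this question are given in \cite{V,VB}.

This note deals with the frequencies $\omega=(1,2,2)$. Put
$$
z_j=q_j+ip_j,\quad \zeta_j=q_j-ip_j,\quad N_j=z_j\zeta_j,\quad u=z_2\zeta_3,\quad \bar u=\zeta_2z_3 .
$$
The cubic part of the normal form is $z_1^2(a\zeta_2+b\zeta_3)+\zeta_1^2(\bar az_2+\bar bz_3)$. If it vanishes, then $N_1$ is a third integral of the truncation at order four. Otherwise a unitary change of $(z_2,z_3)$ gives $a>0$, $b=0$, which we assume from now on. With the coefficients named as in \cite{C18}, the truncation at order four is
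\begin{equation}\label{nf}
\bar H=H_2+\bar H_3+\bar H_4,
\end{equation}
where
\begin{align*}
H_2&=N_1+2N_2+2N_3,\qquad \bar H_3=a(z_1^2\zeta_2+\zeta_1^2z_2),\\
\bar H_4&=Z+du^2+\bar d\bar u^2+N_1(eu+\bar e\bar u)+N_2(fu+\bar f\bar u)+N_3(gu+\bar g\bar u),\\
Z&=c_1N_1^2+c_2N_1N_2+c_3N_1N_3+c_4N_2N_3+c_5N_2^2+c_6N_3^2 .
\end{align*}
The $c_j$ are real and $d,e,f,g$ are complex, so $\bar H_4$ has 14 real parameters.

The cubic truncation is integrable, since it conserves $N_3$ (van der Aa and Verhulst \cite{AV}, Kummer \cite{Ku}). It was observed in \cite{AV} that a quartic term can destroy this integral. Haller and Wiggins \cite{HW} described the persisting tori and the multi-pulse connections of a class of quartic normal forms which includes the present resonance.

The closest work is that of Christov \cite{C18}. He removes $H_2$ and considers the subfamily
\begin{equation}\label{chr}
\bar H-H_2=\bar H_3+\frac\alpha4(u^2+\bar u^2)+\frac\beta4N_1(u+\bar u).
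\end{equation}
For $\alpha=0$ he finds a quartic integral. For $\alpha\neq0$ he proves non-integrability by Morales--Ramis theory, except when $\beta/(\sqrt2\alpha)$ is a non-zero integer; there the evidence is numerical (\cite[Remark 3]{C18}). The existence of further integrable cases of (\ref{nf}) is left open. The journal version is \cite{C20}. We have not been able to consult it, and our comparisons refer to \cite{C18}. For other resonances in three degrees of freedom see Duistermaat \cite{Du}, Christov \cite{C12} and Yamanaka \cite{Ya}.

We call a quotient of two formal power series in $(q,p)$ \emph{formally meromorphic}. This class contains the functions which are real-analytic or meromorphic in an arbitrarily small neighborhood of the origin. Functions $F_1,\ldots,F_r$ are \emph{independent} if $\dd F_1\wedge\ldots\wedge\dd F_r\ne0$. Consider the two sets of conditions
\begin{align*}
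\text{(I)}\quad &d=e=f=g=0;\\
\text{(II)}\quad &d=f=g=0,\qquad c_4=2c_5=2c_6,\qquad c_2+c_3=4c_1+c_5 .
\end{align*}
Our main result settles the problem for all values of the parameters.

\begin{thm}\label{th1}
Let $\bar H$ be the normal form (\ref{nf}) with $a>0$.

(i) If neither (I) nor (II) holds, then $\bar H$ does not have three independent formally meromorphic first integrals, and $\bar H-H_2$ does not have three such integrals in involution.

(ii) If (I) or (II) holds, then $\bar H$ is Liouville integrable. The third integral is $N_3$ in case (I), and in case (II) it is
\begin{align}\label{F}
F={}&(4az_3-ez_1^2)(4a\zeta_3-\bar e\zeta_1^2)\\
&+\big[2(eu+\bar e\bar u)+(4c_1-c_3)N_1+(2c_2-c_4)N_2+2(c_3-c_6)N_3\big]^2.\nonumber
\end{align}
\end{thm}

In particular, (\ref{chr}) is non-integrable for every $\alpha\ne0$ and every $\beta$. Christov's integral is the special case of (\ref{F}) in which all $c_j$ vanish. Condition (II) says that
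$$
\bar H_4=N_1L+\gamma_1N_1H_2+\gamma_2H_2^2,
$$
where $L$ is any traceless Hermitian form in $(z_2,z_3)$ and $\gamma_1,\gamma_2\in\mathbb R$. In this form it can be checked without first making $b=0$.

Non-integrability of a truncation does not by itself imply that of $H$. The next theorem says exactly when (\ref{nf}) does force it.

\begin{thm}\label{th2}
Let $\bar H$ be the normal form (\ref{nf}) with $a>0$.

(i) If $(d,f,g)\ne(0,0,0)$, then no analytic Hamiltonian with normal form $\bar H$ up to order four has three independent formally meromorphic first integrals.

(ii) If $d=f=g=0$, then $\bar H$ is the Taylor polynomial of degree four of a real-analytic Hamiltonian which is Liouville integrable near the origin, with real-analytic integrals.
\end{thm}

The obstruction persists in any number of degrees of freedom. For $\omega=(1,2,\ldots,2)$ a non-zero cubic normal form can again be brought to $a(z_1^2\zeta_2+\zeta_1^2z_2)$, $a>0$, by a unitary change of $(z_2,\ldots,z_n)$.

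\begin{thm}\label{th3}
Let $H$ be an analytic Hamiltonian in $1:2:\cdots:2$ resonance with $n\ge3$ degrees of freedom and with this cubic normal form. If $H$ has $n$ independent formally meromorphic first integrals in involution, then the restriction of $\bar H_4$ to $z_1=\zeta_1=0$ is invariant under the rotations $z_2\mapsto\exp(i\theta)z_2$.
\end{thm}

We do not use variational equations. We treat the normal form as a perturbation of its cubic part and expand a hypothetical integral by degree, in the manner of Poincar\'e. The obstructions are residues at the complex poles of the cubic flow. The use of such residues goes back to Kozlov and Ziglin, see \cite{Ko,Z81}. Here they are computed along the general solution, and we have to follow them up to the fourth order of perturbation.

Section 2 contains the proof of Theorem \ref{th1}, and Section 3 those of Theorems \ref{th2} and \ref{th3}. Section 4 lists what remains open.

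\section{Proof of Theorem \ref{th1}}

We first study the cubic flow and derive from it a necessary condition for integrability. This condition gives $d=f=g=0$. A single identity then yields both the integral (\ref{F}) and the remaining restrictions.

We multiply the usual Poisson bracket by $i/2$, so that $\{z_j,\zeta_k\}=\delta_{jk}$. Dividing all coordinates by $a$ and multiplying $\bar H$ by $a^2$ replaces $a$ by 1 and $\bar H_4$ by $a^{-2}\bar H_4$. This does not affect (I) or (II), so we take $a=1$. Write
$$
h=z_1^2\zeta_2+\zeta_1^2z_2,\quad w=z_1^2\zeta_2-\zeta_1^2z_2,\quad I=N_1+2N_2,\quad D=\{\,\cdot\,,h\}.
$$
The equations of the cubic flow are
\begin{equation}\label{cubic}
Dz_1=2\zeta_1z_2,\quad D\zeta_1=-2z_1\zeta_2,\quad Dz_2=z_1^2,\quad D\zeta_2=-\zeta_1^2,\quad Dz_3=D\zeta_3=0 .
\end{equation}
They have the independent integrals $I,h,z_3,\zeta_3$, and they imply
\begin{equation}\label{rel}
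D(z_1^2)=4N_1z_2,\quad D(\zeta_1^2)=-4N_1\zeta_2,\quad DN_2=w,\quad w^2=h^2-4N_2(I-2N_2)^2 .
\end{equation}

\begin{prop}\label{p1}
Every rational function $Y$ with $DY=0$ is algebraic over $\mathbb C(I,h,z_3,\zeta_3)$.
\end{prop}

\begin{proof}
Let $A=z_1^2\zeta_2$ and $\mathcal L=\mathbb C(N_2,A,I,z_3,\zeta_3)$. This field contains $N_1$ and $h$, and it is stable under $D$:
$$
DN_2=A-N_1^2N_2/A,\qquad DA=4N_1N_2-N_1^2 .
$$
The function $z_2$ is transcendental over $\mathcal L$ and satisfies $Dz_2=(A/N_2)z_2$. The field of all rational functions is algebraic over $\mathcal L(z_2)$, and $D$ annihilates the coefficients of the minimal polynomial of $Y$. So we may assume $Y\in\mathcal L(z_2)$. The coefficients $Y_m\in\mathcal L$ of the Laurent series $Y=\sum Y_mz_2^m$ satisfy
$$
DY_m=-m(A/N_2)Y_m .
$$

As a vector field in the five generators of $\mathcal L$, $D$ vanishes at the point $N_2=1$, $A=4$, $I=6$, $z_3=\zeta_3=0$. Its linear part $D_0$ at this point is
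$$
D_0\,\delta N_2=2\,\delta A-2\,\delta I,\qquad D_0\,\delta A=24\,\delta N_2-4\,\delta I,
$$
with the other three coordinates constant. It is diagonalizable with eigenvalues $\pm4\sqrt3,0,0,0$, so its flow has the period $2\pi i/(4\sqrt3)$. Suppose $Y_m\neq0$, and let $y$ be the quotient of the lowest order terms of its numerator and denominator at this point. Then $D_0y=-4my$. Periodicity gives $m/\sqrt3\in\mathbb Z$, that is, $m=0$.

Hence $Y\in\mathcal L$. Since $D\neq0$ on $\mathcal L$, its constants in $\mathcal L$ have transcendence degree at most four, and the claim follows.
\end{proof}

\begin{prop}\label{p2}
Along a generic solution of (\ref{cubic}) the function $N_2$ is elliptic. The solution can be continued to a punctured neighborhood of a pole of $N_2$, and it is meromorphic at this pole. For some $\kappa\ne0$ the residues there are
\begin{equation}\label{res}
\begin{aligned}
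&\Res z_2=\kappa,&&\Res N_2z_2=\tfrac12\kappa I,&&\Res wz_2=-\tfrac13\kappa h,\\
&\Res z_2^2=0,&&\Res N_2z_2^2=\tfrac13\kappa^2h,&&\Res z_2^4=-\tfrac83\kappa^4h .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
For generic $I,h$ the cubic polynomial in (\ref{rel}) has simple roots. Then $N_2=I/3-\wp(\tau)/4$, where $\tau=t-t_0$ and $\wp$ is a Weierstrass function. Thus
$$
N_2=-\frac1{4\tau^2}+\frac I3+O(\tau^2),\qquad w=\frac1{2\tau^3}+O(\tau).
$$
The pairs $(z_2,z_1^2)$ and $(\zeta_2,\zeta_1^2)$ satisfy linear systems with coefficient $N_1=I-2N_2$. The pair $(z_1,\zeta_1)$ satisfies a linear system with coefficients $z_2,\zeta_2$. So the solution continues along every path avoiding the poles of $\wp$. Further,
$$
D\log(z_2/\zeta_2)=h/N_2=-4h\tau^2+O(\tau^4).
$$
Multiplying $z_2/\zeta_2$ by $N_2$ and taking the square root, we get
$$
z_2=\frac\kappa\tau\Big(1-\frac23I\tau^2-\frac23h\tau^3+O(\tau^4)\Big),\qquad\kappa\ne0 .
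$$
Now $z_1^2=Dz_2$ has a double pole, so $z_1$ is meromorphic. So are $\zeta_1=N_1/z_1$ and $\zeta_2=N_2/z_2$. The residues are read off from these expansions.
\end{proof}

Note that $\Res N_1z_2=0$, and that $\Res DY=0$ along a generic solution for every rational $Y$.

Next we turn to formal integrals. Let $\mathcal S$ be the field of formal series $F=\sum_{k\ge p}F_{[k]}$, $p\in\mathbb Z$, where $F_{[k]}$ is a homogeneous rational function of degree $k$. It contains all formally meromorphic functions, and the bracket and the differential extend to it term by term. If $F_{[p]}\ne0$, we write $\ord F=p$ and call $F^\circ=F_{[p]}$ the leading term.

Let $K=h+\bar H_4+\bar H_5+\ldots$ be a formal power series commuting with $H_2$. In Theorem \ref{th1} the terms after $\bar H_4$ are zero, but we allow them for the time being. The next proposition is known: for (a) see \cite{RW}, and (b) is Ziglin's lemma \cite{Z82}. We include the proofs for the field $\mathcal S$.

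\begin{prop}\label{p3}
(a) If $F\in\mathcal S$ and $\{F,H_2+K\}=0$, then $\{F,H_2\}=\{F,K\}=0$.

(b) If $F_1,\ldots,F_r\in\mathcal S$ are independent, then there are $r$ polynomials in $F_1,\ldots,F_r$ whose leading terms are independent.
\end{prop}

\begin{proof}
(a) The flow of $H_2$ is periodic, and a periodic affine function of time is constant. Hence for rational $Y$
\begin{equation}\label{per}
\{\{Y,H_2\},H_2\}=0\quad\Longrightarrow\quad\{Y,H_2\}=0 .
\end{equation}
Now $\{F_{[k]},H_2\}$ is a sum of brackets of the $F_{[j]}$, $j<k$, with terms of $K$. If these $F_{[j]}$ commute with $H_2$, then so does the sum, and (\ref{per}) applies to $F_{[k]}$. The claim follows by induction.

(b) Give $\dd z_j,\dd\zeta_j$ degree one and put $\Omega=\dd F_1\wedge\ldots\wedge\dd F_r$. The integer $\delta=\ord\Omega-\sum\ord F_j$ is non-negative, and it vanishes exactly when the $F_j^\circ$ are independent. Suppose $\delta>0$. Choose a non-zero polynomial relation $\Phi(F_1^\circ,\ldots,F_r^\circ)=0$ of least total degree among those which are quasi-homogeneous for the degrees $\ord F_j$. Let $\nu$ be its quasi-degree. By minimality some derivative $\partial_j\Phi$ does not vanish at the leading terms. Replace $F_j$ by $\Phi(F_1,\ldots,F_r)$, which has order greater than $\nu$. This multiplies $\Omega$ by a series of order $\nu-\ord F_j$, so $\delta$ decreases. After finitely many steps $\delta=0$.
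\end{proof}

We say that $R$ has \emph{weight} $m$ if $\{N_3,R\}=mR$. Thus $\zeta_3$ and $u$ have weight 1, and $z_3$ and $\bar u$ have weight $-1$. Weights add under products and brackets. A polynomial divided by a power of $h$ is a finite sum of components $R^{(m)}$ of weight $m$.

For brevity, call $K$ \emph{integrable} if $H_2+K$ has three independent integrals in $\mathcal S$, or if $K$ has three independent integrals in $\mathcal S$ which are in involution.

\begin{prop}\label{p4}
Let $K$ be integrable and let $J\in\mathcal S$ commute with $H_2$. Suppose that
$$
\{J,K\}=R+\text{terms of higher degree},
$$
with $R$ homogeneous. Then $R=DY$ for a rational function $Y$. If $R$ is a polynomial divided by a power of $h$, then $\Res R^{(m)}=0$ for all $m$ along a generic solution of (\ref{cubic}).
\end{prop}

\begin{proof}
There are two possibilities. Either $K$ has $r=3$ independent integrals commuting with $H_2$. Or, by Proposition \ref{p3}(a), it has three independent integrals in involution, not all of which commute with $H_2$. In the second case $\dd H_2$ is not a linear combination of their differentials, so together with $H_2$ we have $r=4$ independent integrals.

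Denote these integrals by $\mathbf F=(F_1,\ldots,F_r)$. By Proposition \ref{p3}(b) we may assume that their leading terms $\mathbf F^\circ$ are independent. They are annihilated by $D$. We claim that every rational $Y$ with $DY=0$, and with $\{Y,H_2\}=0$ if $r=3$, is algebraic over $\mathbb C(\mathbf F^\circ)$. For $r=4$ this is Proposition \ref{p1}. If it failed for $r=3$, then by Proposition \ref{p1} the function $\zeta_3$ would be algebraic over $\mathbb C(\mathbf F^\circ,Y)$. It would then commute with $H_2$, which is false.

We may assume $R\neq0$. Put $p=\ord J$, so that $p+1\le\deg R$. If equality holds, then $R=DJ^\circ$. Otherwise $DJ^\circ=0$, and $J^\circ$ is algebraic over $\mathbb C(\mathbf F^\circ)$. Choose a non-zero quasi-homogeneous relation $\Phi(\mathbf F^\circ,J^\circ)=0$ of least degree in the last variable, and let $\nu$ be its quasi-degree. Denote derivatives in the last variable by primes, and evaluate $\Phi,\Phi',\Phi''$ at $(\mathbf F,J)$. Then
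$$
\ord\Phi>\nu,\qquad\ord\Phi'=\nu-p,\qquad\ord\Phi''\ge\nu-2p .
$$
The series $\tilde J=\Phi/\Phi'$ has order greater than $p$, and
$$
\{\tilde J,K\}=\Big(1-\frac{\Phi\Phi''}{\Phi'^2}\Big)\{J,K\}=R+\text{terms of higher degree}.
$$
If $r=3$, then $\tilde J$ still commutes with $H_2$. We replace $J$ by $\tilde J$ and repeat. After finitely many steps $p+1=\deg R$, so $R$ lies in the image of $D$.

The operator $\{N_3,\cdot\}$ commutes with $D$, and each $R^{(m)}$ is obtained from $R$ by a polynomial in this operator. Hence $R^{(m)}$ also lies in the image of $D$, and its residue is zero.
\end{proof}

Each residue below is a power of $\kappa$ times a rational function of $I,h,z_3,\zeta_3$. If it vanishes along generic solutions, this function vanishes identically.

We need one more pair of polynomials,
$$
G=(N_1+I)z_2^2-\tfrac12z_1^4,\qquad\bar G=(N_1+I)\zeta_2^2-\tfrac12\zeta_1^4 .
$$
By (\ref{rel}), $DG=-2wz_2^2+4N_2z_1^2z_2$. The exchange $z\leftrightarrow\zeta$ reverses the sign of $D$. Therefore
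\begin{equation}\label{DG}
DG=2hz_2^2,\qquad D\bar G=-2h\zeta_2^2 .
\end{equation}

\begin{prop}\label{p5}
If $K$ is integrable, then $d=f=g=0$, whatever the terms $\bar H_5,\bar H_6,\ldots$ are.
\end{prop}

\begin{proof}
First take $J=N_3$ in Proposition \ref{p4}. Then $R=\{N_3,\bar H_4\}$, and
$$
R^{(1)}=\zeta_3z_2(eN_1+fN_2+gN_3),\qquad\Res R^{(1)}=\kappa\zeta_3\big(\tfrac12fI+gN_3\big).
$$
Hence $f=g=0$. Next take $J=N_3+J_1$, where
\begin{equation}\label{J1}
J_1=-\frac14(ez_1^2\zeta_3+\bar e\zeta_1^2z_3)-\frac1h(d\zeta_3^2G+\bar dz_3^2\bar G).
\end{equation}
By (\ref{rel}) and (\ref{DG}), $DJ_1+\{N_3,\bar H_4\}=0$. So $\{J,K\}$ starts in degree five, with
$$
R=\{J_1,\bar H_4\}+\{N_3,\bar H_5\}.
$$
A monomial of degree five and weight 4 is $\zeta_3^4$ times one variable other than $z_3$, and it does not commute with $H_2$. Hence $\bar H_5$ does not contribute to $R^{(4)}$. Using $\partial G/\partial\zeta_2=2z_2^3$, $\partial h/\partial\zeta_2=z_1^2$ and (\ref{DG}), we find
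\begin{align*}
R^{(4)}&=d^2\zeta_3^4\{z_2^2,G/h\}=d^2\zeta_3^4\Big(\frac{4z_2^4}h-\frac{2z_1^2z_2G}{h^2}\Big)\\
&=d^2\zeta_3^4\Big(\frac{6z_2^4}h-D\frac{z_2^2G}{h^2}\Big).
\end{align*}
By (\ref{res}) its residue is $-16\kappa^4d^2\zeta_3^4$. Therefore $d=0$.
\end{proof}

For the rest of this section $d=f=g=0$ and $K=\bar H-H_2$. Thus
$$
K=h+N_1\sigma+Z,\qquad\text{where}\quad\sigma=eu+\bar e\bar u .
$$
Put $\rho=eu-\bar e\bar u$ and $Z_j=\partial Z/\partial N_j$, and define two linear forms in the $N_j$:
\begin{align*}
M&=2Z_1-Z_3=\mu_0H_2+\mu_2N_2+\mu_3N_3,\\
\Lambda&=2(Z_2-Z_3)+(\mu_3-\mu_2)N_1=\lambda_0H_2+\lambda_2N_2 .
\end{align*}
Substituting $N_1=H_2-2N_2-2N_3$ shows that $\Lambda$ has the stated form, and gives
\begin{gather*}
\mu_0=4c_1-c_3,\qquad\mu_2=2c_2+2c_3-c_4-8c_1,\qquad\mu_3=4c_3-2c_6-8c_1,\\
\lambda_0=c_4-2c_6,\qquad\lambda_2=4(c_5+c_6-c_4).
\end{gather*}
So (II) is equivalent to $\mu_2=\lambda_0=\lambda_2=0$. The function (\ref{F}) is $F=P\bar P+T^2$, with
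$$
P=4z_3-ez_1^2,\qquad\bar P=4\zeta_3-\bar e\zeta_1^2,\qquad T=2\sigma+M .
$$

\begin{prop}\label{p6}
For all values of $e,c_1,\ldots,c_6$,
\begin{equation}\label{key}
\{F,K\}=2T(\mu_2w+\Lambda\rho).
\end{equation}
\end{prop}

\begin{proof}
Let a dot denote $\{\,\cdot\,,K\}$. Hamilton's equations are
\begin{align*}
\dot z_1&=2\zeta_1z_2+(\sigma+Z_1)z_1,&\dot\zeta_1&=-2z_1\zeta_2-(\sigma+Z_1)\zeta_1,\\
\dot z_2&=z_1^2+\bar eN_1z_3+Z_2z_2,&\dot\zeta_2&=-\zeta_1^2-eN_1\zeta_3-Z_2\zeta_2,\\
\dot z_3&=eN_1z_2+Z_3z_3,&\dot\zeta_3&=-\bar eN_1\zeta_2-Z_3\zeta_3 .
\end{align*}
They give $\dot P=Z_3P-ez_1^2T$ and $\dot{\bar P}=-Z_3\bar P+\bar e\zeta_1^2T$. With
\begin{equation}\label{V}
V=ez_1^2\zeta_3-\bar e\zeta_1^2z_3
\end{equation}
it follows that $\{P\bar P,K\}=-4TV$. We also have
$$
\dot\sigma=V+(Z_2-Z_3)\rho,\qquad\dot N_2=w-N_1\rho,\qquad\dot N_3=N_1\rho .
$$
Hence $\dot T=2V+\mu_2w+\Lambda\rho$. Adding $2T\dot T$ to $-4TV$ gives (\ref{key}).
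\end{proof}

\noindent{\bf Proof of (ii).} In case (I), $N_3$ commutes with $H_2$ and $K$. In case (II) so does $F$, by (\ref{key}). The leading terms $H_2$, $h$ and $16N_3$ of $H_2$, $K$ and $F$ are independent. So in both cases we have three independent real integrals in involution.

\medskip
\noindent{\bf Proof of (i).} Suppose that $K$ is integrable. By Proposition \ref{p5} we have $d=f=g=0$. If $e=0$, then (I) holds. We assume $e\neq0$ and derive (II), starting with $J=F$ in Proposition \ref{p4}.

The part of degree five in (\ref{key}) is $R=2\mu_2(2\sigma+M)w$. Here
$$
R^{(1)}=4\mu_2e\zeta_3wz_2,\qquad\Res R^{(1)}=-\tfrac43\kappa\mu_2e\zeta_3h .
$$
Hence $\mu_2=0$. In particular $DM=0$.

Now (\ref{key}) reduces to $R=2(2\sigma+M)\Lambda\rho$, of degree six. Since $\sigma\rho=e^2u^2-\bar e^2\bar u^2$,
$$
R^{(2)}=4e^2\zeta_3^2(\lambda_0H_2+\lambda_2N_2)z_2^2,\qquad\Res R^{(2)}=\tfrac43\kappa^2\lambda_2e^2\zeta_3^2h .
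$$
Hence $\lambda_2=0$. Then
$$
R^{(1)}=2\lambda_0e\zeta_3MH_2z_2,\qquad\Res R^{(1)}=2\kappa\lambda_0e\zeta_3MH_2 .
$$
So either $\lambda_0=0$, in which case (II) holds, or $M\equiv0$.

It remains to exclude the case $M\equiv0$, $\lambda_0\ne0$. Regard $Z$ as a polynomial in $H_2,N_2,N_3$. Its derivative in $N_3$ is $-M=0$, and its derivative in $N_2$ is $Z_2-Z_3=\Lambda/2$. Thus
$$
Z=\tfrac12\lambda_0H_2N_2+\mathrm{const}\cdot H_2^2,\qquad\{F,K\}=4\lambda_0H_2\sigma\rho .
$$
The polynomial $W=e^2\zeta_3^2G+\bar e^2z_3^2\bar G$ commutes with $H_2$, and $DW=2h\sigma\rho$ by (\ref{DG}). We take $J=F-2\lambda_0H_2W/h$. Then
$$
\{J,K\}=R=-2\lambda_0H_2\{W/h,\;N_1\sigma+Z\},
$$
which is homogeneous of degree seven. The term $N_1\sigma$ contributes only odd weights, so
$$
R^{(2)}=-\lambda_0^2e^2H_2^2\zeta_3^2\{G/h,N_2\}.
$$
From $\{G,N_2\}=2(N_1+I)z_2^2$, $\{h,N_2\}=-w$ and $D(N_2G)=wG+2hN_2z_2^2$ we obtain
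$$
\{G/h,N_2\}=\frac{2(N_1+I)z_2^2}h+\frac{wG}{h^2}=\frac{2(2I-3N_2)z_2^2}h+D\frac{N_2G}{h^2}.
$$
By (\ref{res}) this function has residue $-2\kappa^2$. Therefore
$$
\Res R^{(2)}=2\kappa^2\lambda_0^2e^2H_2^2\zeta_3^2\ne0,
$$
contrary to Proposition \ref{p4}. The proof of Theorem \ref{th1} is complete. \hfill$\blacksquare$

\section{Proofs of Theorems \ref{th2} and \ref{th3}}

We keep the normalization $a=1$.

\medskip
\noindent{\bf Proof of Theorem \ref{th2}.} (i) A formal canonical transformation brings $H$ to a complete normal form $H_2+K$ with $K=h+\bar H_4+\bar H_5+\ldots$. It takes independent formally meromorphic integrals to integrals of the same kind. So the assertion follows from Proposition \ref{p5}.

(ii) Let $\chi=-V/4$, with $V$ as in (\ref{V}). This cubic polynomial commutes with $H_2$, and $\{h,\chi\}=N_1\sigma$ by (\ref{rel}). It is purely imaginary on the real phase space, so with our bracket $\{\,\cdot\,,\chi\}$ is a real Hamiltonian vector field. Its time-one map $\psi$ is real-analytic and canonical near the origin. Then
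$$
H=(H_2+h+Z)\circ\psi=H_2+h+Z+N_1\sigma+\text{terms of degree}\ge5
$$
has the required Taylor polynomial. The functions $H$, $H_2$ and $N_3\circ\psi$ are independent integrals in involution. \hfill$\blacksquare$

\medskip
\noindent{\bf Remark 1.} Consider a natural Hamiltonian with the potential
$$
\tfrac12(x_1^2+4x_2^2+4x_3^2)+\gamma x_1^2x_2+U_4(x)+U_5(x)+\ldots,\qquad\gamma\neq0,
$$
where $U_k$ is homogeneous of degree $k$. The cubic term contributes to $\bar H_4$ only a quadratic form in $N_1,N_2$. Averaging $U_4$ shows that $f$, $d$ and $g$ are non-zero multiples of the coefficients of $x_2^3x_3$, $x_2^2x_3^2$ and $x_2x_3^3$, respectively. By Theorem \ref{th2}, the system is not analytically integrable in any neighborhood of the origin as soon as one of these monomials occurs in $U_4$.

\medskip
Now let $n\geq3$ be arbitrary. Put $z'=(z_3,\ldots,z_n)$, $\zeta'=(\zeta_3,\ldots,\zeta_n)$ and $N=N_3+\ldots+N_n$, so that $H_2=I+2N$. Weights are now defined by $N$. Propositions \ref{p1}--\ref{p3} hold with the same proofs, with $z',\zeta'$ in place of $z_3,\zeta_3$. Proposition \ref{p4} relied on counting integrals, and we replace it by the following statement.

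\begin{prop}\label{p7}
Let $H_2+K$ have $n$ independent integrals in $\mathcal S$ which are in involution. Let $J=N+J_1$, where $hJ_1$ is a homogeneous polynomial of degree six which commutes with $H_2$ and has no component of weight zero. Suppose that $\{J,K\}=R+$ terms of higher degree, with $R$ homogeneous of degree four or five. Then $\Res R^{(m)}=0$ for all $m\ne0$.
\end{prop}

\begin{proof}
By Proposition \ref{p3} we may take integrals $F_1,\ldots,F_n$ which commute with $H_2$, with $K$ and with each other, and whose leading terms are independent. The leading terms are in involution and are annihilated by $D$. By Proposition \ref{p1}, a rational function annihilated by $D$ commutes with $I$. If it also commutes with $H_2$, then it commutes with $N$. In particular $\{N,F_j^\circ\}=0$.

Let $F$ be one of the $F_j$, let $p=\ord F$, and put $S=\{J,F\}$. Then $S=S_{[p+1]}+S_{[p+2]}+\ldots$, and the Jacobi identity gives
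$$
\{S,K\}=\{\{J,K\},F\}=\{R,F^\circ\}+\text{terms of higher degree}.
$$
If $\deg R=4$, then $\{R,F^\circ\}=DS_{[p+1]}$. If $\deg R=5$, then $DS_{[p+1]}=0$, so $S_{[p+1]}$ commutes with $N$. Writing $J_1=\{N,\xi\}$ with $\xi=\sum J_1^{(m)}/m$, we have
$$
S_{[p+1]}=\{N,F_{[p+1]}\}+\{J_1,F^\circ\}=\big\{N,\;F_{[p+1]}+\{\xi,F^\circ\}\big\}.
$$
The flow of $N$ is periodic, so (\ref{per}) holds for $N$ and gives $S_{[p+1]}=0$. Therefore $\{R,F^\circ\}=DS_{[p+2]}$. In both cases $\Res\{R,F_j^\circ\}=0$ for every $j$.

Let $\varphi^t$ be the cubic flow. For $x$ near a generic point, put
$$
\Psi_m(x)=\Res R^{(m)}=\frac1{2\pi i}\oint R^{(m)}(\varphi^tx)\,\dd t,\qquad\Psi=\sum_m\Psi_m .
$$
Here the flow is continued along a fixed path to a fixed small circle around a pole, so these functions are holomorphic in $x$. The maps $\varphi^t$ are symplectic and preserve $F_j^\circ$ and $N$. Hence
$$
\{\Psi,F_j^\circ\}=\Res\{R,F_j^\circ\}=0,\qquad\{N,\Psi_m\}=m\Psi_m .
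$$
Since the $F_j^\circ$ are $n$ independent functions in involution, $\dd\Psi$ is a linear combination of the $\dd F_j^\circ$. Thus $\{N,\Psi\}=0$. It follows that $\sum m^k\Psi_m=0$ for all $k\ge1$, and so $\Psi_m=0$ for $m\ne0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th3}.} Pass to a complete normal form $H_2+K$. The weights in $\bar H_4$ range from $-2$ to $2$, and the components of positive weight are
$$
\bar H_4^{(1)}=z_2(N_1\mathbf e+N_2\mathbf f+\mathbf g),\qquad\bar H_4^{(2)}=z_2^2\,\mathbf d .
$$
Here $\mathbf e,\mathbf f$ are linear forms in $\zeta'$, $\mathbf d$ is a quadratic form in $\zeta'$, and $\mathbf g$ is linear in $z'$ and quadratic in $\zeta'$. The components of negative weight are the conjugates of these.

We repeat the proof of Proposition \ref{p5}, with $\mathbf e,\mathbf f,\mathbf g,\mathbf d$ in place of $e\zeta_3$, $f\zeta_3$, $gN_3\zeta_3$, $d\zeta_3^2$, and with Proposition \ref{p7} in place of Proposition \ref{p4}. The choice $J=N$ gives $\kappa(\frac12I\mathbf f+\mathbf g)=0$, so $\mathbf f=\mathbf g=0$. For the choice (\ref{J1}), the term $\bar H_5$ again has no component of weight 4. Since $\{\mathbf d,\mathbf d\}=0$, we get $R^{(4)}=\mathbf d^2\{z_2^2,G/h\}$, with residue $-16\kappa^4\mathbf d^2$. So $\mathbf d=0$.

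Thus the restriction of $\bar H_4$ to $z_1=\zeta_1=0$ commutes with $N$. It also commutes with $N_2+N$, and hence with $N_2$. \hfill$\blacksquare$

\section{Concluding Remarks}

The normal form of the 1 : 2 : 2 resonance truncated at order four is integrable in exactly three cases: when its cubic part vanishes, in case (I), and in case (II). The list is the same for polynomial, real-analytic, meromorphic and formal integrals.

Comparing Theorems \ref{th1} and \ref{th2} separates two kinds of non-integrability. The one caused by $d$, $f$ or $g$ cannot be repaired by terms of higher order. The one which occurs when $d=f=g=0$ and both (I) and (II) fail can always be repaired, so it need not be shared by the original system.

Some questions are not addressed here. For a full Hamiltonian with $d=f=g=0$, Proposition \ref{p4} gives further necessary conditions on $\bar H_5,\bar H_6,\ldots$, which we have not worked out. For $n>3$ we claim only that the condition of Theorem \ref{th3} is necessary. Finally, our method concerns exact resonance and expansions at the equilibrium. It does not cover a fixed non-zero detuning, and it does not exclude $C^\infty$ integrals which are flat at the origin.

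\end{document}
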